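\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\renewcommand{\L}{\mathbb L}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\KS}{K_0(\operatorname{Stacks}_k)}

\title{Swan's obstruction and motivic classes of classifying stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic zero, let $G$
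be a finite group, and let $A$ be a finite $G$-module of order prime to
$|G|$. We show that $\set{B(A\rtimes G)}-\set{BG}$ is always nilpotent in
$\KS$, and we give an arithmetic criterion for it to vanish. The criterion
holds for every $A$ if $|G|$ is a power of a regular prime, including cases
in which Swan's ideal class is non-trivial. As a consequence,
$\set{BG}-1$ is nilpotent for every finite group with abelian Sylow
subgroups, and it is zero for groups such as $\Z/47\Z\rtimes\Z/23\Z$ and
$\on{PSL}_2(\F_{47})$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic zero.
Ekedahl \cite{Ek1,Ek2} attached to every finite group $G$ the class
$\set{BG}$ of its classifying stack in the Grothendieck ring $\KS$, and
observed that the equality $\set{BG}=1$ tends to accompany a positive
answer to the Noether Problem. In this paper we study $\set{BG}$ for groups
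where the usual approach to both questions is blocked by an ideal class.
We first describe this obstruction and what is already known.

\subsection*{The Noether Problem}
The Noether Problem asks whether $V/G$ is rational, where $V$ is a faithful
representation of $G$. Swan \cite{Sw} found the first negative answer, for
$\Z/47\Z$ over $\Q$. It rests on the fact that the primes of
$\Z[\zeta_{23}]$ above $47$ are not principal.

The same ideals appear over $k$. If $G$ is the non-abelian group
$\Z/47\Z\rtimes\Z/23\Z$, then $V/G$ is stably birational to the total space
of a family of tori over $\A^1_k$. Swan's argument shows that the generic
fiber of this family is not stably rational; see \cite{Le}. To our
knowledge, the stable rationality of the total space is undecided. The
positive results for groups of this kind, such as those of Chu and Huang
\cite{CH}, require the relevant ideal to be principal. On the other hand,
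Gong, Liang and Xu \cite{GLX} recently showed that a family of retract
rational tori over a rational surface can have a stably irrational total
space.

\subsection*{Triviality of the motivic class of $BG$}
The equality $\set{BG}=1$ was proved by Ekedahl \cite{Ek2} for abelian and
symmetric groups, and by Martino \cite[Theorem 2.4]{Ma} for the finite
subgroups of $\on{GL}_3(k)$. Martino and Scavia \cite{MS} proved that
$\set{B(T[m]\rtimes G)}=\set{BG}$ when $G$ acts multiplicatively on a torus
$T$ and $m$ satisfies a certain congruence. Their proof resolves the
character module of $T[m]$ by two permutation lattices. No such resolution
exists in Swan's example.

If the Sylow subgroups of $G$ are abelian, then $BG$ is mixed Tate by work
of Totaro \cite{To}, and so its Ekedahl invariants are trivial by a theorem
of Scavia \cite{Sc}. This determines the image of $\set{BG}$ under the
cohomological realizations, but not the class itself.

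\subsection*{Semi-direct products}
Let $G$ be a finite group. We call a finite $G$-module $A$ \emph{coprime}
if $|A|$ is prime to $|G|$. Fix a maximal order
$\mathfrak M\supseteq\Z[G]$ of $\Q[G]$, and write $\Cl(G)$ for its locally
free class group. This finite group is the product of the ideal class groups
of the centers of the simple factors of $\Q[G]$, taken in the narrow sense
at the real places where the factor ramifies \cite[\S49]{CR}. If $G$ is
cyclic of order $e$, then $\Cl(G)=\prod_{d\mid e}\Cl(\Z[\zeta_d])$.

Given a coprime module $A$, put $\hat A:=\on{Hom}(A,k^\times)$ and choose an
exact sequence
\begin{equation}\label{resolution}
0\to M\to P\to \hat A\to 0
\end{equation}
with $P$ a free $\Z[G]$-module of finite rank. Then $M$ is locally free, and
we set
\[c(A):=[\mathfrak M\otimes_{\Z[G]}M]-[\mathfrak M\otimes_{\Z[G]}P]\in\Cl(G).\]
This is Swan's obstruction. We denote its order by $h(A)$.

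Let $\kappa(e)$ be the order of the group of coinvariants of
$\Cl(\Z[\zeta_e])$ under $\on{Gal}(\Q(\zeta_e)/\Q)$. Let $\kappa(G)$ be the
product of the $\kappa(e)$, where $e$ runs through the orders of the
elements of $G$.

\begin{thm}\label{mainthm}
Let $G$ be a finite group, let $A$ be a coprime $G$-module, and let
$\Delta:=\set{B(A\rtimes G)}-\set{BG}\in\KS$.
\begin{enumerate}[label=(\alph*)]
\item The element $\Delta$ is nilpotent, and it is killed by a power of
$h(A)$.
\item If $h(A)$ is prime to $|G|\,\kappa(G)$, then $\Delta=0$.
\end{enumerate}
\end{thm}

Recall that a prime $q$ is \emph{regular} if it does not divide the class
number of $\Q(\zeta_q)$. We count $2$ as regular.

\begin{cor}\label{regular}
Let $q$ be a regular prime and let $G$ be a finite $q$-group. Then
$\set{B(A\rtimes G)}=\set{BG}$ in $\KS$ for every coprime $G$-module $A$.
\end{cor}

In particular $\set{B(\Z/47\Z\rtimes\Z/23\Z)}=1$, although $h(A)=3$ in this
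case.

\subsection*{Non-solvable groups}
The same method reduces the computation of $\set{BG}$ to solvable groups.

\begin{thm}\label{solvable}
For every finite group $G$ there are solvable subgroups $H_i\leq G$ and
integers $a_i$ with $\sum a_i=1$ such that
$\set{BG}=\sum a_i\set{BH_i}$ in $\KS$.
\end{thm}

\begin{cor}\label{abeliansylow}
If all Sylow subgroups of $G$ are abelian, then $\set{BG}-1$ is nilpotent.
Thus every homomorphism from $\KS$ to a reduced ring, of any characteristic,
sends $\set{BG}$ to $1$.
\end{cor}

\begin{cor}\label{psl}
Let $p\geq5$ be a prime such that $(p-1)/2$ is a power of a regular prime,
for example $p=47$, $59$, $83$ or $107$. Then
$\set{B\on{PSL}_2(\F_p)}=1$ in $\KS$.
\end{cor}

The proofs do not stratify a representation of the group in question.
Comparing the classes of isomorphic quasi-split tori, we show that certain
idempotents of the Burnside ring vanish in the Grothendieck ring. This forces
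the contributions of two modules of different characteristics to multiply to
zero. Since an ideal class is represented by modules of many different
characteristics, its contribution is nilpotent.

These results have clear limits. We have not been able to remove the
hypothesis in Theorem \ref{mainthm}(b), so Corollary \ref{abeliansylow} falls
short of the equality $\set{BG}=1$. The method gives no information on
$\set{BG}$ when $G$ is itself a $p$-group, and it does not decide the Noether
Problem for any group.

\section{Motivic classes over classifying stacks}

For a finite group $G$ we write $R(G):=K_0(\on{Stacks}_{BG})$; see
\cite[Definition 2.1]{MS}. Put $t:=\L^{-1}$. Then $R(G)$ is an algebra over
\[\Lambda:=\Z[t,\,t^{-1},\,(t^n-1)^{-1}:n\geq1].\]

A homomorphism $f:H\to G$ induces a ring homomorphism $f^*:R(G)\to R(H)$ and
a $\Lambda$-linear map $f_*:R(H)\to R(G)$, which satisfy the projection
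formula. If $f$ is an inclusion we write $\tr_H^G$ for $f_*$. We denote the
pushforward $R(G)\to R(1)=\KS$ by $\int_G$, so that $\int_G1=\set{BG}$. The
product of stacks over $k$ defines an external product
\[\boxtimes:R(G)\times R(G')\to R(G\times G').\]
It commutes with pullbacks and pushforwards. If $G=G'$, the pullback of
$x\boxtimes y$ to the diagonal is $xy$.

A $G$-lattice is \emph{invertible} if it is a direct summand of a permutation
lattice. For a $G$-lattice $M$, let $\tau(M)\in R(G)$ be the class of the
torus $[\on{Spec}k[M]/G]$ over $BG$. Clearly
$\tau(M\oplus M')=\tau(M)\tau(M')$. For a finite $G$-module $A$ we put
\[u_A:=\set{B(A\rtimes G)}\in R(G),\qquad v_A:=u_A-1.\]
These classes are compatible with pullbacks, and $u_{A\oplus A'}=u_Au_{A'}$.
If $G$ acts trivially on $A$, then $u_A=1$, because $\set{B\mu_n}=1$ for all
$n$. We will use the following result of Martino and Scavia.

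\begin{lem}[{\cite[Lemma 3.1, Proposition 3.2]{MS}}]\label{ms}
If $M$ is an invertible $G$-lattice, then $\tau(M)$ is a unit of $R(G)$. For
every sequence \eqref{resolution} we have $u_A=\tau(M)\tau(P)^{-1}$.
\end{lem}

We now recall some facts on the Burnside ring $\Omega(G)$ of finite $G$-sets;
see \cite[\S80]{CR}. For $H\leq G$, the \emph{mark} $x\mapsto x(H)$ is the
ring homomorphism sending a $G$-set $X$ to $|X^H|$. An element of
$\Omega(G)\otimes\Q$ is determined by its marks. If the marks of
$x\in\Omega(G)[1/m]$ vanish outside a family of subgroups which is closed
under conjugation and passage to subgroups, then $x$ is a $\Z[1/m]$-linear
combination of the $[G/H]$ with $H$ in that family.

The ring $\Omega(G)[1/|G|]$ contains an idempotent $e_H^G$ whose mark is $1$
at the conjugates of $H$ and $0$ elsewhere. It satisfies
\begin{equation}\label{induced}
e_H^G=[N_G(H):H]^{-1}\Ind_H^G(e_H^H).
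\end{equation}

The assignment $X\mapsto\set{[X/G]}$ defines a ring homomorphism
$b:\Omega(G)\to R(G)$. It commutes with pullbacks and external products, and
it turns $\Ind_H^G$ into $\tr_H^G$. We often omit $b$ from the notation.

\section{Permutation lattices}

Let $I(G)\subseteq\Omega(G)$ be the ideal consisting of the differences
$[X]-[Y]$ such that $\Z[X]\cong\Z[Y]$ as $G$-lattices. We show in this section
that $b$ kills $I(G)$. The link between such pairs of $G$-sets and relations
in the Grothendieck ring of varieties is discussed in \cite{LSZ}. The next
lemma is a form of R\"okaeus' formula \cite{Ro} for the class of a
quasi-split torus.

\begin{lem}\label{polynomial}
For every finite $G$-set $X$ there is a polynomial $P_X\in\Omega(G)[t]$ such
that:
\begin{enumerate}[label=(\alph*)]
\item $P_X(H)=\prod_O(1-t^{|O|})$, where $O$ runs through the $H$-orbits in
$X$;
\item $b(P_X)=t^{|X|}\tau(\Z[X])$;
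\item $P_X^{-1}=\sum_{i\geq0}[\on{Sym}^iX]\,t^i$ in $\Omega(G)[[t]]$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $P_X$, for all groups at once and by induction on $|X|$, by
\[1=\sum_S t^{|X|-|S|}\Ind_{G_S}^G(P_S).\]
Here $S$ runs through representatives of the $G$-orbits of subsets of $X$, and
$G_S$ is the stabilizer of $S$. The products in (a) satisfy the corresponding
recursion on marks, as one sees by expanding
$1=\prod_O\bigl(t^{|O|}+(1-t^{|O|})\bigr)$. The classes in (b) satisfy the
recursion in $R(G)$, as one sees by stratifying $[\A^X/G]$ according to the
set $S$ of non-zero coordinates. Finally, (c) follows from (a) by comparing
marks, because an $H$-fixed multiset in $X$ is a sum of $H$-orbits.
\end{proof}

\begin{prop}\label{gassmann}
We have $b(I(G))=0$ in $R(G)$.
\end{prop}

\begin{proof}
Suppose that $\Z[X]\cong\Z[Y]$. By Lemma \ref{polynomial}(b) we have
$b(P_Y-P_X)=0$. Moreover $\Z[\on{Sym}^iX]\cong\Z[\on{Sym}^iY]$ for all $i$. By
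Lemma \ref{polynomial}(c), all the coefficients of
\[P_Y-P_X=P_XP_Y(P_X^{-1}-P_Y^{-1})\]
lie in $I(G)$, and $P_Y-P_X\equiv([X]-[Y])\,t$ modulo $t^2$.

Apply this to the members of a $\Z$-basis $x_1,\dots,x_s$ of $I(G)$. We obtain
polynomials $a_{ij}\in\Z[t]$ such that
\[b(x_i)+t\sum_ja_{ij}\,b(x_j)=0\qquad(1\leq i\leq s).\]
The $\Lambda$-module $N$ generated by $b(I(G))$ is therefore killed by the
determinant $D\in1+t\Z[t]$ of this system. For every prime $p$, the ring
$\Lambda/p\Lambda$ is the field $\F_p(t)$, and $D$ is non-zero there. Hence
every prime is invertible in $\Lambda/D\Lambda$, and $N$ is torsion-free. It
is thus enough to prove that $N$ vanishes in $R(G)\otimes\Q$.

Let $x=[X]-[Y]$, where $\Z[X]\cong\Z[Y]$. We have $x=\sum x(H)e_H^G$, the sum
being over the conjugacy classes of subgroups. Fix $H$ with $x(H)\neq0$. We
show that $b(e_H^G)=0$ in $R(G)\otimes\Q$. The polynomial
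$F:=(P_Y-P_X)(H)\in\Z[t]$ is non-zero, because its linear coefficient is
$x(H)$.

Let $r$ be a prime not dividing $|G|$, and let $C$ be cyclic of order $r$. The
$(G\times C)$-sets $X\times C$ and $Y\times C$ have isomorphic permutation
lattices. By Lemma \ref{polynomial}(a), the mark of
$P_{Y\times C}-P_{X\times C}$ at $H\times C$ is $F(t^r)$. Therefore $F(t^r)$
kills the image in $R(G\times C)\otimes\Q$ of
\[e_{H\times C}^{G\times C}=e_H^G\boxtimes\bigl(1-r^{-1}[C/1]\bigr).\]
Since $\set{BC}=1$, pushing forward to $R(G)\otimes\Q$ gives
\[(1-r^{-1})\,F(t^r)\,b(e_H^G)=0.\]

Let $z\in\overline\Q$ be a common root of the $F(t^r)$, for all primes
$r\nmid|G|$. Then the $z^r$ take only finitely many values, so $z$ is zero or
a root of unity. It follows that the $F(t^r)$ generate the unit ideal of
$\Lambda\otimes\Q$, and so $b(e_H^G)=0$.
\end{proof}

A finite group is \emph{hypoelementary} if it has a normal subgroup of prime
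power order with cyclic quotient. Such a group has non-cyclic Sylow subgroups
for at most one prime, and its commutator subgroup has prime power order.

\begin{cor}\label{idempotent}
Let $\epsilon\in\Omega(G)[1/m]$ be an idempotent such that $\epsilon(H)=0$ for
every hypoelementary subgroup $H\leq G$. Then $b(\epsilon)=0$ in $R(G)[1/m]$.
\end{cor}

\begin{proof}
Write $m^a\epsilon=[X]-[Y]$. By Conlon's theorem \cite[\S81B]{CR}, two
$G$-sets with the same marks at all hypoelementary subgroups satisfy
$\Z_p[X]\cong\Z_p[Y]$ for every prime $p$. By Roiter's lemma
\cite[(31.6)]{CR}, $\Z[Y]$ then embeds in $M:=\Z[X]$ with finite index prime
to any given integer. Choose sublattices $M',M''\subseteq M$, both isomorphic
to $\Z[Y]$, of coprime indices $i',i''$. The sequence
\[0\to M'\otimes M''\to(M'\otimes M)\oplus(M\otimes M'')\to M\otimes M\to0\]
is exact, as can be checked at each prime. If $a'i'+a''i''=1$, it is split by
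$z\mapsto(a'i'z,\,a''i''z)$. Hence
$m^{2a}\epsilon=([X]-[Y])^2$ belongs to $I(G)$, and Proposition
\ref{gassmann} applies.
\end{proof}

\section{Modules of coprime order}

The class $c(A)$ is additive on short exact sequences of coprime modules. The
map $\Cl(\Z[G])\to\Cl(G)$ is surjective \cite[\S49]{CR}. By Roiter's lemma,
every element of $\Cl(G)$ is therefore of the form $c(A)$, with $|A|$ prime to
any given integer. Replacing $A$ by the direct sum of its composition factors,
we may also take $A$ semisimple.

\begin{lem}\label{classgroup}
There is a homomorphism $u:\Cl(G)\to R(G)^\times$ such that $u(c(A))=u_A$ for
every coprime module $A$.
\end{lem}

\begin{proof}
Projective $\Z[G]$-lattices are invertible. By Lemma \ref{ms}, the rule
$[M]-[P]\mapsto\tau(M)\tau(P)^{-1}$ defines a homomorphism
$\Cl(\Z[G])\to R(G)^\times$, whose value on the class given by
\eqref{resolution} is $u_A$. By a theorem of Oliver \cite[Theorem 5]{Ol},
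every element of the kernel of $\Cl(\Z[G])\to\Cl(G)$ has the form
$[M]-[\Z[G]]$, where $M\oplus S\cong\Z[G]\oplus S$ for some permutation
lattice $S$. Since $\tau(S)$ is a unit, such an element is sent to $1$.
\end{proof}

We put $v(c):=u(c)-1$. If $c=c(A_1\oplus\dots\oplus A_n)$, then $v(c)$ lies in
the ideal generated by the $v_{A_i}$.

Let $\ell$ be a prime not dividing $|G|$, and let $A$ be a finite
$\F_\ell[G]$-module. We write $[A]\in\Omega(G)$ for the underlying $G$-set.
Its marks are powers of $\ell$, so it is a unit of $\Omega(G)[1/\ell]$. Let
$\Gamma:=A\rtimes G$ and let $\pi:\Gamma\to G$ be the projection. For a
submodule $W\subseteq A$ we define
\[\delta_W:=[\Gamma/(W\rtimes G)]\cdot\pi^*[A/W]^{-1}\in\Omega(\Gamma)[1/\ell].\]

\begin{lem}\label{delta}
For $H\leq\Gamma$, the mark $\delta_W(H)$ is $1$ if $H\cap A\subseteq W$, and
$0$ otherwise. Moreover $\pi_*\delta_W=u_W\,[A/W]^{-1}$ in $R(G)[1/\ell]$.
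\end{lem}

\begin{proof}
The $\Gamma$-set $\Gamma/(W\rtimes G)$ is $A/W$ with its affine action. If
$H\cap A\not\subseteq W$, then $H$ contains a non-trivial translation and has
no fixed point. Otherwise $H$ acts through a group of order prime to $\ell$,
so it has a fixed point, and its fixed set is a coset of $(A/W)^{\pi(H)}$.
The last assertion follows from the projection formula.
\end{proof}

\begin{lem}\label{nofixed}
Let $f\in\Omega(G)[1/m]$ be an idempotent such that $A^H=0$ whenever $f(H)=1$.
\begin{enumerate}[label=(\alph*)]
\item If $f(H)=0$ for all cyclic $H\leq G$, then $fv_A=0$ in
$R(G)[1/m\ell]$.
\item If $(G',\ell',A',f')$ satisfies the same hypotheses as $(G,\ell,A,f)$ and
$\ell'\neq\ell$, then $fv_A\boxtimes f'v_{A'}=0$ in
$R(G\times G')[1/m\ell\ell']$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the idempotent $y:=\pi^*f\cdot(1-\delta_0)$. Comparing marks gives
$f\cdot[A]=f$, hence $\pi_*y=fv_A$ by Lemma \ref{delta}. Suppose that
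$y(H)=1$. Then $H\cap A\neq0$, and $\pi(H)$ acts on $H\cap A$ without non-zero
fixed vectors. As $|\pi(H)|$ is prime to $\ell$, we get
$H\cap A=[H\cap A,H]$. In particular, $\ell$ divides the order of $[H,H]$.

(a) If such an $H$ were hypoelementary, it would be an extension of a cyclic
group by an $\ell$-group. Then $\pi(H)$ would be cyclic, which contradicts
$f(\pi(H))=1$. So $b(y)=0$ by Corollary \ref{idempotent}.

(b) Define $y'$ in the same way. If $(y\boxtimes y')(H)=1$, then, looking at
the two projections of $H$, we see that $\ell\ell'$ divides the order of
$[H,H]$. Thus $H$ is not hypoelementary, and $b(y\boxtimes y')=0$. Now push
forward to $G\times G'$.
\end{proof}

By a \emph{line} we mean a one-dimensional $\F_\ell$-vector space. Define
\begin{equation}\label{nu}
\nu_A:=[A]\,v_A-\sum_L\tr_{G_L}^G\bigl([L]\,v_L\bigr)\in R(G),
\end{equation}
where $L$ runs through representatives of the $G$-orbits of lines in $A$, and
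$G_L$ is the stabilizer of $L$.

\begin{lem}\label{noncyclic}
Let $\ell'\neq\ell$ be a prime not dividing $|G'|$, and let $A'$ be a finite
$\F_{\ell'}[G']$-module. Then $\nu_A\boxtimes\nu_{A'}=0$ in
$R(G\times G')[1/\ell\ell']$.
\end{lem}

\begin{proof}
Consider
\[n_A:=1-\delta_0-\sum_L\Ind_{A\rtimes G_L}^\Gamma(\delta_L-\delta_0)
\in\Omega(\Gamma)[1/\ell].\]
Every $H\leq\Gamma$ normalizes $H\cap A$. By Lemma \ref{delta}, the sum over
$L$ has mark $1$ at $H$ if $H\cap A$ is a line, and mark $0$ otherwise. Hence
$n_A$ is an idempotent, and $n_A(H)=1$ exactly when $H\cap A$ is not cyclic.

By Maschke's theorem $[A]=[L]\,[A/L]$ in $\Omega(G_L)$. Lemma \ref{delta} now
gives
\[[A]\,\pi_*n_A=[A]\,u_A-1-\sum_L\tr_{G_L}^G\bigl([L]\,u_L-1\bigr).\]
Since $[A]-1=\sum_L\Ind_{G_L}^G([L]-1)$, the right-hand side equals $\nu_A$.

If $(n_A\boxtimes n_{A'})(H)=1$, then $H$ has non-cyclic Sylow subgroups at
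both $\ell$ and $\ell'$, so it is not hypoelementary. By Corollary
\ref{idempotent} we have $b(n_A\boxtimes n_{A'})=0$, and we conclude by
pushing forward to $G\times G'$.
\end{proof}

The next proposition is the main step. The kind of nilpotence that it asserts
is modelled on Voevodsky's smash-nilpotence of algebraic cycles.

\begin{prop}\label{smash}
For every $c\in\Cl(G)$ there is an $N\geq1$ such that $v(c)^{\boxtimes N}=0$ in
$R(G^N)$.
\end{prop}

\begin{proof}
Let $E$ be a prime field, of characteristic $q\geq0$. We call
$y\in R(G)\otimes E$ \emph{null} if $y^{\boxtimes N}=0$ in $R(G^N)\otimes E$
for some $N$. By the binomial expansion and the action of the symmetric group
on $G^N$, the null elements form an ideal. They are stable under pullbacks,
pushforwards and external products with arbitrary elements. If $y\boxtimes y$
is null, then so is $y$.

It is enough to show that $v:=v(c)$ is null for every $E$. Indeed, the case
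$E=\Q$ gives $m\,v^{\boxtimes N}=0$ for some $m,N\geq1$. The cases $E=\F_q$
with $q\mid m$ give $v^{\boxtimes N'}\in mR(G^{N'})$ for some $N'$. Then
$v^{\boxtimes(N+N')}=0$. From now on we fix $E$ and tensor all rings with it.

\smallskip
\emph{Step 1. If $C$ is cyclic of order $e$ and acts faithfully on a line $L$,
then $v:=v_L$ is null.}

We argue by induction on $e$. If $e=1$, then $v=0$, so let $e>1$. We have
$\hat L\cong\Z[\zeta_e]/\mathfrak l$ for a prime $\mathfrak l$ of degree one,
and $c(L)$ is the class of $\mathfrak l$ in the factor $\Cl(\Z[\zeta_e])$ of
$\Cl(C)$. By Lemma \ref{classgroup}, we may replace $\mathfrak l$ by any prime
of degree one in the same ideal class, not dividing $e$, without changing $v$.
There are infinitely many such primes.

Suppose first that $e$ has a prime factor $r\neq q$. Let $C'\leq C$ be the
largest subgroup of order prime to $r$, and put
\[f:=1-[C:C']^{-1}[C/C'].\]
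This is an idempotent, and $f(H)=1$ exactly when $r$ divides $|H|$. In that
case $L^H=0$. Realize $v$ by two lines whose characteristics are different from
each other and from $q$. Lemma \ref{nofixed}(b) gives $fv\boxtimes fv=0$, so
$fv$ is null. The element $(1-f)v$ is a multiple of
$\tr_{C'}^C(v_{L|_{C'}})$, which is null by induction. Hence $v$ is null.

Suppose now that $q>0$ and that $e$ is a power of $q$. The extension
$\Q(\zeta_{eq})/\Q(\zeta_e)$ is totally ramified above $q$, so it is linearly
disjoint from the Hilbert class field. By Chebotarev's theorem, we can realize
$v$ by lines $L$ of characteristic $\ell\equiv1\pmod{eq}$, for infinitely many
$\ell$. For such a line,
\[[L]=1+\tfrac{\ell-1}{e}\,[C/1]=1\quad\text{in }\Omega(C)\otimes E.\]

Let $A=L_1\oplus L_2$ be the $(C\times C)$-module whose summands are the
pullbacks of $L$ along the two projections. The $\ell-1$ lines of $A$ other
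than $L_1$ and $L_2$ form $(\ell-1)/e$ orbits. Each of these lines has the
diagonal as its stabilizer, and is isomorphic to $L$ as a module over it.
Their total contribution to \eqref{nu} is thus divisible by $q$, and so
\[\nu_A=v_{L_1\oplus L_2}-v_{L_1}-v_{L_2}=v\boxtimes v.\]
Using two different values of $\ell$, we deduce from Lemma \ref{noncyclic}
that $v^{\boxtimes4}=0$.

\smallskip
\emph{Step 2. The general case.}

Write $c=c(\bigoplus_iA_i)=c(\bigoplus_jA'_j)$, where the $A_i$ and the $A'_j$
are simple coprime modules. We may assume that none of them has characteristic
$q$, and that no $A_i$ has the same characteristic as any $A'_j$.

Each class $v_L$ occurring in \eqref{nu} is pulled back from a cyclic group
acting faithfully on $L$, so it is null by Step 1. Since $[A_i]$ is a unit,
$v_{A_i}$ is congruent to a multiple of $\nu_{A_i}$ modulo null elements. We
may therefore write
\[v=y+z=y'+z',\]
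where $z$ and $z'$ are null, $y$ lies in the ideal generated by the
$\nu_{A_i}$, and $y'$ lies in the ideal generated by the $\nu_{A'_j}$. By Lemma
\ref{noncyclic} we have $y\boxtimes y'=0$. Hence
$v\boxtimes v=z\boxtimes v+y\boxtimes z'$ is null, and so is $v$.
\end{proof}

\section{Proofs of Theorems \ref{mainthm} and \ref{solvable}}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Put $v:=v_A$ and $h:=h(A)$, so that $\Delta=\int_Gv$.

(a) By Proposition \ref{smash} we have $v^{\boxtimes N}=0$ for some $N$.
Pushing forward to a point gives $\Delta^N=0$, and pulling back to the diagonal
gives $v^N=0$. By Lemma \ref{classgroup} we have $(1+v)^h=1$, hence
$hv\in v^2R(G)$. Iterating, we find $h^Nv=0$, and so $h^N\Delta=0$.

(b) In view of (a), it is enough to show that $\Delta$ is killed by a power of
$|G|\,\kappa(G)$. We invert $|G|$ in all rings for the rest of the proof. We
claim that, for every $H\leq G$ and all $c,c'\in\Cl(H)$, the following hold in
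$R(H)$:
\begin{align}
e_H^H\,v(c)&=0\quad\text{if $H$ is not cyclic},\label{first}\\
e_H^H\,v(c)\,v(c')&=0.\label{second}
\end{align}

Represent $c$ and $c'$ by semisimple coprime modules whose orders $n$ and $n'$
are prime to each other. A simple summand $W$ with trivial action has $v_W=0$.
Every other simple summand satisfies the hypothesis of Lemma \ref{nofixed}
with $f=e_H^H$. Part (a) of that lemma, and part (b) pulled back to the
diagonal, show that the left-hand sides of \eqref{first} and \eqref{second}
are killed by a power of $nn'$. Repeating the argument with modules of order
prime to $nn'$ proves the claim.

By \eqref{induced} and \eqref{first} we have $e_H^Gv=0$ for every non-cyclic
$H\leq G$. Hence $v=\epsilon v$, where $\epsilon$ is the idempotent whose mark
is $1$ exactly at the cyclic subgroups. This idempotent is a linear combination
of the $[G/C]$ with $C$ cyclic. Therefore $\Delta$ is a $\Z[1/|G|]$-linear
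combination of classes of the form $\int_Cv(c)$, with $C\leq G$ cyclic and
$c\in\Cl(C)$.

Fix such a subgroup $C$, of order $e$. By \eqref{induced} and \eqref{second},
applied to all subgroups of $C$, we have $v(c)v(c')=0$ in $R(C)$. Thus
$v(c+c')=v(c)+v(c')$, and the map
\[\Cl(C)=\prod_{d\mid e}\Cl(\Z[\zeta_d])\longrightarrow\KS[1/|G|],
\qquad c\longmapsto\int_Cv(c)\]
is a homomorphism. Twisting a $C$-module $W$ by an automorphism of $C$ does not
change the isomorphism type of $W\rtimes C$. So this homomorphism is invariant
under $\on{Aut}(C)$, which acts on each $\Cl(\Z[\zeta_d])$ through the full
Galois group of $\Q(\zeta_d)$. Its image is therefore killed by
$\prod_{d\mid e}\kappa(d)$, which divides $\kappa(G)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{regular}]
Let $e$ be a power of $q$, and put $K:=\Q(\zeta_e)$. We first check that
$\kappa(e)=1$. Let $K'/K$ be the subextension of the Hilbert class field whose
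Galois group is the group of coinvariants. Then $K'/\Q$ is Galois, and
$\on{Gal}(K'/K)$ is central in $\on{Gal}(K'/\Q)$. An inertia group $J$ at $q$
maps isomorphically onto $\on{Gal}(K/\Q)$, so
$\on{Gal}(K'/\Q)=J\times\on{Gal}(K'/K)$. The fixed field of $J$ is unramified
over $\Q$ at every finite prime, hence it equals $\Q$. Thus $K'=K$, and it
follows that $\kappa(G)=1$.

Now take $e>2$ divisible by $|G|$. Since $q$ is regular, the class number of
$K$ is prime to $q$; see \cite[Theorem 10.4]{Wa}. The center $Z$ of any simple
factor of $\Q[G]$ is a subfield of $K$, and $K/Z$ is totally ramified above
$q$. So $K$ is linearly disjoint from the narrow class field of $Z$. As $K$ is
totally imaginary, the narrow class number of $Z$ divides the class number of
$K$. Hence $|\Cl(G)|$ is prime to $q$, and Theorem \ref{mainthm}(b) applies.
\end{proof}

We now turn to groups which need not be solvable.

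\begin{proof}[Proof of Theorem \ref{solvable}]
By a theorem of Dress \cite{Dr}, there is an idempotent $\epsilon\in\Omega(G)$
whose mark is $1$ exactly at the solvable subgroups. We may write
$\epsilon=\sum a_i[G/H_i]$ with $a_i\in\Z$ and $H_i$ solvable. By the
orbit-counting formula,
\[\sum a_i=\frac1{|G|}\sum_{g\in G}\epsilon(\langle g\rangle)=1.\]
Hypoelementary groups are solvable, so Corollary \ref{idempotent} gives
$b(1-\epsilon)=0$ in $R(G)$. Applying $\int_G$ yields
$\set{BG}=\sum a_i\set{BH_i}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{abeliansylow}]
By Theorem \ref{solvable} we may assume that $G$ is solvable. We argue by
induction on $|G|$. The Fitting subgroup $F$ of $G$ is abelian and is its own
centralizer. If $F=G$, then $\set{BG}=1$.

Otherwise, let $N/F$ be a minimal normal subgroup of $G/F$. It is an $r$-group
for some prime $r$. We have $N=F'\rtimes S$, where $F'$ is the prime-to-$r$ part
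of $F$ and $S$ is a Sylow $r$-subgroup of $N$. The group $S$ is abelian and
does not centralize $F$. Hence $D:=[F',S]=[N,N]$ is a non-trivial normal
subgroup of $G$. We have $F'=D\times C_{F'}(S)$ and
$F'\cap N_G(S)=C_{F'}(S)$, while the Frattini argument gives $G=F'N_G(S)$. Thus
$G=D\rtimes N_G(S)$.

Let $A$ be a non-trivial Sylow subgroup of $D$, say for the prime $p$. Then
$G=A\rtimes G_1$ for some $G_1<G$. Every Sylow $p$-subgroup of $G$ is abelian
and contains $A$, so $G_1$ acts on $A$ through a quotient of order prime to
$p$. The class $v_A\in R(G_1)$ is pulled back from that quotient, hence some
external power of it vanishes by Proposition \ref{smash}. It follows that
$\set{BG}-\set{BG_1}=\int_{G_1}v_A$ is nilpotent, and we conclude by
induction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{psl}]
By Theorem \ref{solvable}, it is enough to show that $\set{BH}=1$ for every
solvable subgroup $H$ of $\on{PSL}_2(\F_p)$. By Dickson's classification
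\cite[II.8.27]{Hu}, either $H$ is cyclic, dihedral, $A_4$ or $S_4$, or
$H\cong\Z/p\Z\rtimes C$ with $C$ cyclic of order dividing $(p-1)/2$. In the
first case $H$ embeds in $\on{GL}_3(k)$, and $\set{BH}=1$ by
\cite[Theorem 2.4]{Ma}. In the second case $\set{BH}=\set{BC}=1$ by Corollary
\ref{regular}.
\end{proof}

We expect that the arithmetic hypothesis of Theorem \ref{mainthm}(b) is
unnecessary, and we end with a corresponding conjecture.

\begin{conj}
If all Sylow subgroups of the finite group $G$ are abelian, then $\set{BG}=1$
in $\KS$.
\end{conj}

By Corollary \ref{abeliansylow}, a counterexample would give a non-zero
nilpotent element of $\KS$. The Grothendieck ring of varieties has recently
been shown to be non-reduced \cite{Ga}, so this possibility cannot be dismissed
on general grounds.

\end{document}
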